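# Global wave packets and the sharp time of validity of the NLS approximation for a quasilinear Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Düll justified the NLS approximation for $u_{tt}=u_{xx}-u+(u^2)_{xx}$ on times $O(\varepsilon^{-2})$. We show that wave packets with a Schwartz envelope of arbitrary size are global and disperse. The NLS approximation is valid exactly for times $o(\varepsilon^{-3})$, and we compute its error at times of order $\varepsilon^{-3}$. The same NLS solution, read in hyperbolic coordinates, approximates the solution up to times $\exp(o(1/\varepsilon))$. We also lower the regularity in Düll's theorem from $H^6$ to $H^3$.

## 1. Introduction

Consider real solutions of
$$Lu=\partial_x^2(u^2),\qquad L=\partial_t^2-\partial_x^2+1,\qquad x\in\mathbb R. \tag{1}$$
Fix $k>0$ and put $\omega=\sqrt{1+k^2}$, $c_g=k/\omega$, $T=\varepsilon^2t$, $X=\varepsilon(x-c_gt)$ and $E=e^{i(kx-\omega t)}$. The NLS approximation is $\varepsilon\Psi=\varepsilon A(T,X)E+\text{c.c.}$, where $A$ solves the defocusing equation
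$$iA_T+\frac1{2\omega^3}A_{XX}=\frac{\gamma_0}{\omega}|A|^2A,\qquad \gamma_0=\tfrac43k^4,\qquad A(0)=A_0. \tag{2}$$

### Previous results

Düll [7] proved that if $A\in C([0,T_0],H^s)$ with $s\ge6$, then (1) has solutions with $\|u-\varepsilon\Psi\|_{H^s}\le C\varepsilon^{3/2}$ for $0\le t\le T_0\varepsilon^{-2}$. Later work on this time scale treats resonances, larger losses of derivatives and water waves [3, 8, 9, 11]. Rougher envelopes are treated for other equations in [13, 16].

Longer times have been reached in different regimes:

- Feola and Giuliani [10] reach $\varepsilon^{-2-d}$, $d<1$, for quasilinear Klein–Gordon equations on large tori, with small envelopes and almost every mass.
- Hofbauer and Schneider [12] go beyond the natural time scale for the integrable KdV equation.
- For semilinear cubic Klein–Gordon equations there are long-time nonrelativistic limits for KAM solutions on the circle [1], and in dimensions two and three [18].

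The known existence theorems do not take a wave packet for (1) beyond the scale $\varepsilon^{-2}$. The global results of Delort [6] and Stingo [21] require small weighted norms, whereas $\|x\,\varepsilon\Psi(0)\|_{L^2}\sim\varepsilon^{-1/2}$. Huang, Ifrim and Tataru [14] obtain a lifespan of order $\|\text{data}\|_{H^s}^{-4}$, which here is $\varepsilon^{-2}$.

### New results

For $A_0\in\mathcal S(\mathbb R)$, the solution of (2) is global and remains Schwartz. Write
$$A(T,X)=T^{-1/2}e^{i\omega^3X^2/(2T)}\,V(T,X/T).$$
We use one fact from inverse scattering, due to Deift and Zhou [4, §1 and Theorem 1.10]. After rescaling, it says that there are a real Schwartz function $\nu$ and a continuous function $V_\infty$ vanishing at infinity such that
$$\|V(T)-V_\infty e^{-i\nu\log T}\|_{L^\infty}\to0\qquad(T\to\infty). \tag{3}$$
Define
$$\Phi(\sigma)=\Big(8\int|V_\infty(Y)|^2\sin^2\big(\tfrac14k\omega^4\sigma Y^3\big)\,dY\Big)^{1/2}.$$

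For $|x|<t$ write $t=\rho\cosh y$, $x=\rho\sinh y$, and let $\sinh y_0=k$. Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ near $y_0$ and supported in an interval where $\omega/2\le\cosh y\le2\omega$. For $t\ge\varepsilon^{-2}$ set
$$U=\chi(y)(\omega\rho)^{-1/2}e^{-i\rho}\,V\Big(\varepsilon^2\omega\rho,\frac{y-y_0}{\varepsilon\omega^2}\Big)+\text{c.c.},$$
with $U=0$ for $|x|\ge t$.

**Theorem 1.** *Let $k>0$, $A_0\in\mathcal S(\mathbb R)$ and constants $K_n$ be given. There is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$. If the data for (1) satisfy*
$$\sum_{l=0,1}\|\langle\varepsilon x\rangle^n\partial_t^l(u-\varepsilon\Psi)(0)\|_{H^n}\le K_n\varepsilon^{3/2}\quad\text{for all }n, \tag{4}$$
*then $u$ exists for all $t\ge0$. For all $s\in\mathbb N$ and $\sigma_0,\kappa>0$ there is $C$, independent of $\varepsilon$ and $t$, such that:*

**(a)** *For $t\ge0$,* $\ \|u\|_{H^s}\le C\varepsilon^{1/2}$ *and* $\|u\|_{W^{s,\infty}}\le C\varepsilon(1+\varepsilon^2t)^{-1/2}$.

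**(b)** *For $t\ge0$,* $\ \|u-\varepsilon\Psi\|_{H^s}\le C\varepsilon^{3/2}(1+\varepsilon^2t)$.

**(c)** *For $0\le t\le\sigma_0\varepsilon^{-3}$,* $\ \big|\,\|u-\varepsilon\Psi\|_{L^2}-\varepsilon^{1/2}\Phi(\varepsilon^3t)\big|\le C\varepsilon^{3/2}(1+\varepsilon^2t)^\kappa$.

**(d)** *For $t\ge\varepsilon^{-2}$,* $\ \|u-U\|_{H^s}\le C\varepsilon^{3/2}\log(2+\varepsilon^2t)$.

Suppose $A_0\ne0$. The packet has $L^2$ size $\varepsilon^{1/2}$. Lemma 3 below gives $\|V_\infty\|_{L^2}=\|A_0\|_{L^2}$, so $\Phi(\sigma)>0$ for all $\sigma>0$. Hence (b) and (c) give the sharp statement
$$\sup_{0\le t\le t_\varepsilon}\|u-\varepsilon\Psi\|_{L^2}=o(\varepsilon^{1/2})\quad\Longleftrightarrow\quad t_\varepsilon=o(\varepsilon^{-3}).$$

Theorem 1 needs no smallness of $A_0$, but unlike [7] it needs a smooth, localized envelope. Without localization we obtain the following extension of Düll's theorem on the original time scale. The exponent $3$ and the truncation argument follow the water wave result [16].

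**Theorem 2.** *Let $s\ge3$ and $k,C_1,T_0>0$. There are $C,\varepsilon_0>0$ such that, if $\|A_0\|_{H^s}\le C_1$ and $0<\varepsilon<\varepsilon_0$, then (1) has a solution with $\|u-\varepsilon\Psi\|_{H^s}\le C\varepsilon^{3/2}$ on $[0,T_0\varepsilon^{-2}]$.*

### Method

Since the envelope is large, energy estimates allow growth $T^b$ with $b$ large. We show that $b$ can be taken independent of the number of derivatives and Lorentz boosts (§§3–4). We then lower the exponent by $1/4$ at the cost of three boosts, and iterate (§5).

We use normal forms [20], modified energies [15, 7], vector fields [17], and the reduction to an ODE along rays [6, 19]. Descent from a large top-order exponent appears in another setting in [2]. Stability of large NLS solutions under higher-power perturbations was proved in [5] by Riemann–Hilbert methods.

### Notation

Let $\langle T\rangle=1+T$, $\tau=t+\varepsilon^{-2}$, $\Omega=\varepsilon(t\partial_x+x\partial_t)$ and $f_j=\Omega^jf$. The operator $\Omega$ commutes with $L$. With $\partial=(\partial_t,\partial_x)$, put at each time
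$$|f|_n=\sum_{|\alpha|\le n}\|\partial^\alpha f\|_{L^\infty},\qquad \|f\|_n=\sum_{|\alpha|\le n}\|\partial^\alpha f\|_{L^2},\qquad [f]_n=\|f\|_{H^n}+\|f_t\|_{H^{n-1}}.$$
Implicit constants may depend on the number of derivatives, but never on $\varepsilon$ or time. We write $f\lessapprox g$ if $f\le C_\kappa\langle T\rangle^\kappa g$ for every $\kappa>0$. Estimates with an unquantified $n$ or $\alpha$ hold for all $n$ or $\alpha$.

We often interpolate by the Landau–Kolmogorov inequalities on time strips of unit width. Let $\Lambda\le\Lambda'$ be products of powers of $\varepsilon$ and $\langle T\rangle$. If $f$ is $O(\Lambda)$ in $L^p_x$ and all its derivatives are $O(\Lambda')$, then each derivative is $O(\Lambda^{1-\kappa}\Lambda'^{\kappa})$ for every $\kappa>0$.

By classical local theory, $H^\infty$ solutions of (1) continue as long as $|u|_2\le1/4$, and Schwartz data give Schwartz solutions.

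## 2. The envelope and the approximations

Let $\mathcal G$ be the class of functions $G(T,Y)$, possibly depending on $\varepsilon$, such that $|\partial_Y^j(T\partial_T)^lG|\lessapprox\langle Y\rangle^{-n}$ for all $j,l,n$.

**Lemma 3.** *For $T\ge1/2$ we have $V\in\mathcal G$, $\ |V|\lesssim\langle Y\rangle^{-n}$, and $\big||V|-|V_\infty|\big|\lessapprox T^{-1}\langle Y\rangle^{-n}$.*

*Proof.* The function $V$ solves
$$iV_T+\frac1{2\omega^3T^2}V_{YY}=\frac{\gamma_0}{\omega T}|V|^2V, \tag{5}$$
and $m=\sup|V|$ is finite by (3). Given $\kappa\in(0,1)$, choose $V_1\in C_c^\infty$ with $\|V-V_1e^{-i\nu\log T}\|_{L^\infty}\le\kappa$ for large $T$. The Gagliardo–Nirenberg inequality, applied to this difference, gives
$$\|\partial_Y^lV\|_{L^{2n/l}}\le C_n\kappa^{1/n}\big(\|\partial_Y^nV\|_{L^2}+C_{n,\kappa}\log^nT\big)^{l/n},\qquad 1\le l<n.$$
In $\partial_Y^n(|V|^2V)$, three terms have all derivatives on one factor. Every other term contains a factor $\partial_Y^lV$ or its conjugate with $1\le l<n$. Taking $\kappa$ small in terms of $n$, we get for large $T$
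$$T\partial_T\|\partial_Y^nV\|_{L^2}\le(3\gamma_0m^2/\omega+1)\|\partial_Y^nV\|_{L^2}+C_n\log^nT.$$
The growth exponent is independent of $n$. Interpolation with the conserved $L^2$ norm therefore gives $\|V\|_{H^n}\lessapprox1$ for all $n$.

Next, (5) gives
$$\partial_T\|\langle Y\rangle^nV\|_{L^2}^2\lesssim T^{-2}\big(\|\langle Y\rangle^nV\|_{L^2}^2+\|V\|_{H^n}^2\big),$$
so all these moments are bounded. Interpolation, Sobolev embedding and (5) yield $V\in\mathcal G$. The other claims follow from $|\partial_T|V||\lesssim T^{-2}|V_{YY}|$. ∎

Define
$$\tilde u=\varepsilon AE+\varepsilon^2\Big(\tfrac{4k^2}3A^2-\tfrac{4ik}3\varepsilon(A^2)_X\Big)E^2+3k^4\varepsilon^3A^3E^3+\text{c.c.},\qquad \mathrm{Res}=L\tilde u-(\tilde u^2)_{xx}.$$
For $f=f(T,X)$ we have
$$L(fE^m)=\big[(1-m^2)f-\varepsilon^2(2im\omega f_T+\omega^{-2}f_{XX})-2\varepsilon^3c_gf_{XT}+\varepsilon^4f_{TT}\big]E^m.$$
Together with (2), this shows that all terms of order at most $\varepsilon^3$ in $\mathrm{Res}$ cancel.

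**Lemma 4.** *For $0\le T\le1/\varepsilon$ we have $|\tilde u|_n\lesssim\tau^{-1/2}$ and, for all $j$,*
$$|\tilde u_j|_n\lessapprox\tau^{-1/2},\quad \|\tilde u_j\|_n\lessapprox\varepsilon^{1/2},\quad \|\Omega^j(\tilde u-\varepsilon\Psi)\|_n\lessapprox\varepsilon^{3/2},\quad \|\Omega^j\mathrm{Res}\|_n\lessapprox\varepsilon^{7/2}.$$

*Proof.* Let $J=X+i\omega^{-3}T\partial_X$. On $V$, the operators $J$ and $\partial_X$ act as $i\omega^{-3}\partial_Y$ and $i\omega^3Y+T^{-1}\partial_Y$. So Lemma 3 gives, for all $T\ge0$,
$$\|J^j\partial_X^lA\|_{L^2}+\langle T\rangle^{1/2}\|J^j\partial_X^lA\|_{L^\infty}\lessapprox1,\quad\text{with }\lesssim\text{ when }j=0. \tag{6}$$
A direct computation gives
$$\Omega(fE)=\big[-i\omega J+\varepsilon c_g(T\partial_T-X\partial_X)+\varepsilon^2X\partial_T\big]f\cdot E.$$

Consider sums of products of the functions $J^j\partial_X^lA$ and their conjugates, with one more unconjugated than conjugated factor, and with coefficients polynomial in $\varepsilon$ and $\varepsilon T$. This class is preserved by $\partial_X$. It is preserved by $J$, since $J(f\bar gh)=(Jf)\bar gh-f\overline{Jg}h+f\bar gJh$. It is preserved by $\partial_T$, because $J$ commutes with the linear part of (2). Finally, it is preserved by $\varepsilon X=\varepsilon J-i\omega^{-3}\varepsilon T\partial_X$.

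Both $\tilde u$ and $\mathrm{Res}$ are polynomials in the functions $(\partial_X^lA)E$ and their conjugates. The lemma now follows from (6). ∎

**Lemma 5.** *Let $Y=X/T$, $\sigma=\varepsilon T$ and $\Theta=t(-\omega^{-1}+k\varepsilon Y+\frac12\omega^3\varepsilon^2Y^2)$. For $1\le T\le\sigma_0/\varepsilon$,*
$$U-\varepsilon\Psi=t^{-1/2}e^{i\Theta}\big[(e^{ik\omega^4\sigma Y^3/2}-1)V+\varepsilon G\big]+\text{c.c.},\qquad G\in\mathcal G. \tag{7}$$
*In this range, $\|\Omega^j(U-\varepsilon\Psi)\|_n\lessapprox\varepsilon^{3/2}T$ for all $j$, and $\|U-\varepsilon\Psi\|_{H^n}\lesssim\varepsilon^{3/2}T$.*

*Proof.* We have $\varepsilon\Psi=t^{-1/2}e^{i\Theta}V+\text{c.c.}$ and $v:=x/t=c_g+\varepsilon Y$. Also
$$U=t^{-1/2}e^{-i\rho}\chi\,p_0\,V(Tp_1,Yp_2)+\text{c.c.},$$
where the $p_l$ are smooth positive functions of $\varepsilon Y$ on $\operatorname{supp}\chi$, equal to $1$ at $0$. By the mean value theorem, $\chi p_0V(Tp_1,Yp_2)-\chi V\in\varepsilon\mathcal G$. Moreover $(1-\chi)V\in\varepsilon\mathcal G$. Taylor expansion of $-\rho=-t\sqrt{1-v^2}$ at $v=c_g$ gives
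$$-\rho-\Theta=\sigma Y^3p_3(\varepsilon Y),\qquad p_3(0)=k\omega^4/2,$$
with $p_3$ smooth on $\operatorname{supp}\chi$. This proves (7), and the bracket in (7) lies in $\varepsilon T\mathcal G$.

In the variables $(T,Y)$,
$$\partial_x=\tfrac\varepsilon T\partial_Y,\qquad \partial_t=\varepsilon^2\partial_T-v\tfrac\varepsilon T\partial_Y,\qquad \Omega=(1-v^2)\partial_Y+\varepsilon vT\partial_T.$$
Here $\partial\Theta$ is polynomial in $\varepsilon Y$, and $\Omega\Theta$ is $\sigma Y^2$ times a polynomial in $\varepsilon Y$. Hence $\partial$ and $\Omega$ preserve $t^{-1/2}e^{i\Theta}\mathcal G$. The bounds follow from $\|t^{-1/2}G\|_{L^2_x}=\varepsilon^{1/2}\|G\|_{L^2_Y}$. For the last bound, use $|V|\lesssim\langle Y\rangle^{-n}$ and note that $\partial_x$ maps the bracket into $\varepsilon\mathcal G$. ∎

## 3. Energy estimates with an exponent independent of the order

**Lemma 6.** *Let $|\varphi|_2\le1/4$ and $w=\partial_x^{n-1}v$. Consider two cases:*

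- **(L)** $n\ge1$, $\ Lv=2(\varphi v)_{xx}+F$, $\ \mu=|\varphi|_{n+6}+|L\varphi|_{n+6}^{1/2}$;
- **(N)** $n\ge4$, $\ v=\varphi$ *solves (1)*, $\ F=0$, $\ \mu=|\varphi|_{12}$.

*Suppose $\mu\lesssim1$. There is an energy $\mathcal E_n=\mathcal E_n^0+O(\mu[v]_n[v]_{n-1})$, with $\mathcal E_n^0$ comparable to $\int(w_t^2+w_x^2+w^2)$, such that*
$$|\mathcal E_n'|\lesssim\mu^p[v]_n^2+\mu^2[v]_n[v]_{n-1}+[v]_n\|F\|_{H^{n-1}}. \tag{8}$$
*Here $p=2$ in general, and $p=3$ whenever $\varphi$ solves (1).*

The gain $p=3$ makes the top-order coefficient integrable in time.

*Proof.* **Step 1: weights.** Put $c=\sqrt{1+2\varphi}$, $D_\pm=\partial_t\pm c\partial_x$ and $\partial_\pm=\partial_t\pm\partial_x$. We construct smooth functions $\psi_\pm$ of $(\partial^\alpha\varphi)_{|\alpha|\le2}$, vanishing at zero, with
$$D_\pm\psi_\pm\mp c_x=O(\mu^p). \tag{9}$$
If $\varphi$ solves (1), then $D_+D_-\varphi=-\varphi-c^{-1}\varphi_xD_-\varphi$. Differentiating in $x$ gives
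$$c_x+D_+(D_-\varphi)_x=-\partial_x\big(\tfrac12\varphi^2+\varphi_x\partial_-\varphi\big)-\tfrac12\partial_-(\varphi_x^2)+O(\mu^3).$$
Now use $2\partial_x=\partial_+-\partial_-$ and the identity
$$\partial_-(fg)=-\partial_+(\partial_-f\,\partial_-g)+Lf\,\partial_-g+\partial_-f\,Lg.$$
They show that the right side equals $D_+Q+O(\mu^3)$, where $Q$ is a quadratic form in the derivatives of $\varphi$ of order at most two. Take $\psi_+=Q-(D_-\varphi)_x$.

For general $\varphi$, the same function satisfies $c_x-D_+\psi_+=(L\varphi)_x+O(\mu^2)=O(\mu^2)$. Reflection in $x$ gives $\psi_-$.

**Step 2: the top order.** In both cases,
$$w_{tt}-c^2w_{xx}+w=2(n+1)\varphi_xw_x+G,$$
$$G=C_2\varphi_{xx}w+\sum_{l=3}^{n+1}C_l\,\partial_x^l\varphi\,\partial_x^{n+1-l}v+\partial_x^{n-1}F.$$
In case (N) the sum contains only $l\le n-2$. We have $\|G\|_{L^2}\lesssim\mu[v]_{n-1}+\|F\|_{H^{n-1}}$. In case (N) this uses Moser's product inequality for $\varphi_{xx}$.

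The variables $p_\pm=w_t\mp cw_x$ satisfy
$$D_\pm p_\pm=b_\pm(p_\mp-p_\pm)+G-w,\qquad b_\pm=\pm(n+1)c_x-\frac{D_\pm c}{2c}.$$
Set $h_\pm=c^{-1}e^{(2n+1)\psi_\pm}$, $\Gamma=h_+b_++h_-b_-$, and
$$\mathcal E_n^0=\int\tfrac12(h_+p_+^2+h_-p_-^2)+w^2.$$
Then
$$\frac{d\mathcal E_n^0}{dt}=(n+\tfrac12)\sum_\pm\int h_\pm p_\pm^2(D_\pm\psi_\pm\mp c_x)+\int\Gamma p_+p_-+\int(h_+p_++h_-p_-)(G-w)+2\int ww_t.$$

Call a term *negligible* if it is bounded by the right side of (8), or is the time derivative of a quantity $O(\mu[v]_n[v]_{n-1})$. It suffices to show that all terms are negligible. The first one is, by (9). In the second, insert
$$p_+p_-=(ww_t)_t-c^2(ww_x)_x+w\big(w-2(n+1)\varphi_xw_x-G\big)$$
and integrate by parts. In the third, $h_+p_++h_-p_--2w_t$ is a combination of $w_t$ and $w_x$ whose coefficients vanish with $\varphi$.

Up to negligible terms, what remains is $2\int w_tG$ and integrals of $w^2$, $ww_t$, $ww_x$ against coefficients vanishing with $\varphi$. The parts of these coefficients that are at least quadratic in $\varphi$ give negligible terms. After one more integration by parts, we are left with the cubic terms
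$$\text{(i)}\ \int\partial^\alpha\varphi\,w^2\quad(|\alpha|\le3),\qquad\quad \text{(ii)}\ \int\partial_x^l\varphi\,\partial_x^{n+1-l}v\,w_t\quad(l\ge3).$$

**Step 3: the cubic terms.** For pairs $\mathbf f=(f^0,f^1)$, let $\mathcal A\mathbf f=(f^1,f^0_{xx}-f^0)$ and $\mathcal L=\partial_t-\mathcal A$. Put $\mathcal H^r=H^r\times H^{r-1}$. Let $\mathcal T(\mathbf f,\mathbf g,\mathbf h)$ be the integral over $\xi_1+\xi_2+\xi_3=0$ of
$$\frac{(2\xi_2\xi_3-1)\hat f^1\hat g^0\hat h^0+(2\xi_1\xi_3-1)\hat f^0\hat g^1\hat h^0+(2\xi_1\xi_2-1)\hat f^0\hat g^0\hat h^1-2\hat f^1\hat g^1\hat h^1}{3+2(\xi_1^2+\xi_2^2+\xi_3^2)},$$
with the measure normalized so that $\hat f\hat g\hat h$ integrates to $\int fgh$. Direct computation gives
$$\frac d{dt}\mathcal T(\mathbf f,\mathbf g,\mathbf h)=\int f^0g^0h^0+\mathcal T(\mathcal L\mathbf f,\mathbf g,\mathbf h)+\mathcal T(\mathbf f,\mathcal L\mathbf g,\mathbf h)+\mathcal T(\mathbf f,\mathbf g,\mathcal L\mathbf h). \tag{10}$$

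Decompose into inhomogeneous dyadic blocks, with lowest frequency $\lambda$ and highest frequency $\Lambda$. On such a block the reciprocal of the denominator has a kernel of $L^1$ norm $O(\Lambda^{-2})$. If $\mathbf f$ has the lowest frequency, the block is therefore bounded by
$$C\lambda\|\mathbf f\|_{L^\infty}\|\mathbf g\|_{\mathcal H^0}\|\mathbf h\|_{\mathcal H^0}, \tag{11}$$
and symmetrically in the other cases. Every block is also bounded by $C\|\mathbf f\|_{L^\infty}\|\mathbf g\|_{L^2}\|\mathbf h\|_{L^2}$. Using this second bound when $\mathbf f$ has frequency comparable to $\Lambda$, and summing, we obtain
$$|\mathcal T(\mathbf f,\mathbf g,\mathbf h)|\lesssim\|\mathbf f\|_{W^{3,\infty}}\|\mathbf g\|_{\mathcal H^r}\|\mathbf h\|_{\mathcal H^{-r}},\qquad r=0,1. \tag{12}$$

To a function $f$ associate the pair $\mathbf f=(f,f_t)$, so that $\mathcal L\mathbf f=(0,Lf)$. To the factor $w_t$ associate instead $\mathcal A\mathbf w$, so that $\mathcal L\mathcal A\mathbf w=(Lw,0)$. By (10), each cubic term is the derivative of a quantity $O(\mu[v]_{n-1}^2)$, plus
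$$O\big(\mu^2[v]_{n-1}^2+\mu[v]_{n-1}\|Lv\|_{H^{n-2}}\big). \tag{13}$$
For (i) this follows from (12) with $r=0$. For (ii) in case (L), take $r=1$.

For (ii) in case (N), the three factors have orders $l$, $n+1-l$ and $n$, each at least $3$. On a block these derivatives cost at most $C\lambda^3\Lambda^{2n-2}$. Apply (11) with the lowest-frequency factor in $L^\infty$ and sum. This gives the same bounds.

Finally, $\|Lv\|_{H^{n-2}}\lesssim\mu[v]_n+\|F\|_{H^{n-1}}$, so (13) is negligible. ∎

**Proposition 7.** *Let $u$ solve (1) on $[0,t_*]$, with $\|u(0)\|_n\lesssim\varepsilon^{1/2}$ and*
$$|u|_{12}\le M\tau^{-1/2}. \tag{B1}$$
*There is $b=b(M)\ge2$ such that the following hold for small $\varepsilon$.*

**(i)** $\|u\|_n\lesssim\varepsilon^{1/2}\langle T\rangle^b$ *for all $n$.*

**(ii)** *Assume also $|u|_n\lessapprox\tau^{-1/2}$ for all $n$. Let $b'\ge b$, $\lambda>0$, and*
$$Lv=2(uv)_{xx}+F+\sum fg,$$
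*with a finite sum. Suppose that for all $n$ we have $\|v(0)\|_n\lesssim\lambda$, $\ \|F\|_n\lessapprox\lambda\tau^{-1}\langle T\rangle^{b'}$, and, for each product,*
$$\big(|f|_n+\tau^{1/2}|Lf|_n\big)\big(\|g\|_n+\tau^{1/2}\|Lg\|_n\big)\lessapprox\lambda\tau^{-1/2}\langle T\rangle^{b'}. \tag{14}$$
*Then $\|v\|_n\lessapprox\lambda\langle T\rangle^{b'}$ for all $n$.*

*Proof.* (i) Apply case (L) with $\varphi=u/2$, $v=u$ and $n=1,2,3$. The sum of the three energies is comparable to $[u]_3^2$, and its logarithmic derivative is at most $C(M)/\tau$. This bounds $[u]_3$.

For $n\ge4$ use case (N). Integrating (8) gives
$$[v]_n^2(t)\lesssim[v]_n^2(0)+[v]_{n-1}^2(t)+\int_0^t\Big(\mu^3[v]_n^2+[v]_n\big(\mu^2[v]_{n-1}+\|F\|_{H^{n-1}}\big)\Big). \tag{15}$$
Since $\int\mu^3\lesssim1$ and $\mu^2\lesssim\tau^{-1}$, Gronwall's inequality passes the bound from $n-1$ to $n$ with the same $b$. Higher time derivatives are recovered from (1) and Moser's inequality.

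(ii) Let $K$ be the bilinear Fourier multiplier with symbol $(3+4(\xi_1^2+\xi_1\xi_2+\xi_2^2))^{-1}$. Its kernel is a Bessel potential in suitable linear coordinates, so it is integrable. Put
$$B=\sum\big[K(f,g)+2K(f_x,g_x)+2K(f_t,g_t)\big].$$
We have
$$4(1+\xi_1^2)(1+\xi_2^2)-(2\xi_1\xi_2-1)^2=3+4(\xi_1^2+\xi_1\xi_2+\xi_2^2).$$
It follows that $LB-\sum fg$ consists of terms $K(\cdot,\cdot)$ in which at least one entry is a derivative of $Lf$ or $Lg$. By (14), both $LB-\sum fg$ and $(uB)_{xx}$ satisfy the bound assumed for $F$. Replacing $v$ by $v-B$, we may thus assume that there are no products.

Now apply case (L) with $\varphi=u$. For $n=1$, (B1) and Gronwall's inequality give the claim, provided $b(M)$ is large enough. For $n\ge2$, (15) holds with $\mu\lessapprox\tau^{-1/2}$, and we use induction. Time derivatives follow from the equation. ∎

## 4. The bootstrap and rough bounds

Let $u$ be as in Theorem 1 and put $R=u-\tilde u$. Then
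$$LR=((u+\tilde u)R)_{xx}-\mathrm{Res}. \tag{16}$$
By (4) and (16), $\|R_j(0)\|_n\lesssim\varepsilon^{3/2}$ for all $j,n$.

Fix $M$ large, depending only on $k$, $A_0$ and $\chi$. In particular we require $|\tilde u|_{12}\le\frac14M\tau^{-1/2}$; one more condition appears in §6. The classical energy estimate for (16) gives (B1) on $[0,1]$. Assume (B1) on $[0,t_*]$, where $t_*\ge1$.

Apply Lemma 6 to (16) with $n=1$ and $\varphi=(u+\tilde u)/2$. After enlarging $b$ once, we obtain
$$[R]_1\lesssim\varepsilon^{3/2}\langle T\rangle^b\qquad(T\le1/\varepsilon). \tag{17}$$
Now fix
$$\delta=\frac1{8(b+1)},\qquad \beta_0=b+2+\frac1\delta,\qquad N=6\lceil4\beta_0\rceil,\qquad \eta=\frac1{100N},$$
and put $t_1=\varepsilon^{-2-\delta}$. The number $\varepsilon_0$ is chosen last.

**Lemma 8.** *For $t\le\min(t_*,t_1)$ and all $j$, we have $|R|_n\lesssim\varepsilon^{1/4}\tau^{-1/2}$ and $\|R_j\|_n\lessapprox\varepsilon^{3/2}\langle T\rangle^b$. Consequently,*
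$$|u|_{12}\le\tfrac12M\tau^{-1/2},\qquad |u|_n\lesssim\tau^{-1/2},\qquad |u_j|_n\lessapprox\tau^{-1/2}.$$

*Proof.* Interpolating (17) with Proposition 7(i) and Lemma 4 gives $\|R\|_n\lesssim\varepsilon^{11/8}\langle T\rangle^b$. Since $\langle T\rangle^{b+1}\lesssim\varepsilon^{-1/8}$, Sobolev embedding gives the bounds for $|R|_n$ and $|u|_n$.

We now apply Proposition 7(ii) with $\lambda=\varepsilon^{3/2}$ and $b'=b$. For $j=0$, write
$$LR=2(uR)_{xx}-(R^2)_{xx}-\mathrm{Res}.$$
The left side of (14) is $\lesssim\varepsilon^{11/4}\langle T\rangle^{2b}\lesssim\varepsilon^{3/2}\tau^{-1/2}\langle T\rangle^b$, as required.

For $j\ge1$, use $[\Omega,\partial_x]=-\varepsilon\partial_t$ and $[\Omega,\partial_t]=-\varepsilon\partial_x$ to get
$$LR_j=2(uR_j)_{xx}-\Omega^j\mathrm{Res}+\sum fg.$$
Up to bounded constants, $g$ is a derivative of some $R_l$ with $l<j$. Likewise, $f$ is a derivative of some $\tilde u_m$, or of some $R_m$ with $m<j$. By induction and Lemma 4, the two factors in (14) are $\lessapprox\tau^{-1/2}$ and $\lessapprox\varepsilon^{3/2}\langle T\rangle^b$. ∎

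By continuity, the solution exists beyond $t_1$. From now on $t_*\ge t_1$, and we also assume
$$\|u_j\|_{L^\infty}\le\tau^{-1/2}T^\eta\qquad(1\le j\le N/2,\ \ t_1\le t\le t_*). \tag{B2}$$
By Lemma 8, this holds strictly at $t_1$ for small $\varepsilon$.

**Lemma 9.** *On $[0,t_*]$,*
$$\|u_j\|_n\lessapprox\varepsilon^{1/2}\langle T\rangle^{b+j\eta}\quad(j\le N),\qquad |u_j|_n\lessapprox\tau^{-1/2}\langle T\rangle^{\eta\min(j,1)}\quad(j\le N/2). \tag{18}$$

*Proof.* For each $j\le N/2$, the first estimate implies the second. Indeed, for $t\le t_1$ the second is in Lemma 8. For $t\ge t_1$, interpolate with (B1) or (B2) and use $\varepsilon^{-1}\le T^{1/\delta}$.

For $j=0$, the first estimate is Proposition 7(i). For $j\ge1$, the function $Lu_j-2(uu_j)_{xx}$ is a combination of products $\partial^\alpha u_m\,\partial^{\alpha'}u_l$ with $m\le l<j$ and $m+l\le j$. In particular $m\le N/2$. By induction, the two factors in (14) are $\lessapprox\tau^{-1/2}\langle T\rangle^{m\eta}$ and $\lessapprox\varepsilon^{1/2}\langle T\rangle^{b+l\eta}$. Apply Proposition 7(ii). ∎

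## 5. The descent

In this section $t_0:=\varepsilon^{-2}\le t\le t_*$. Put $r=u-U$ and
$$\|f\|_*=\varepsilon^{-3/2}\big(\|f\|_{L^2}+T^{1/2}\|f\|_{L^\infty}\big).$$
Note that $\|f\|_{L^\infty}\le\varepsilon^{1/2}t^{-1/2}\|f\|_*$. For $\beta\ge0$, let $H(j,\beta)$ be the statement
$$\|\partial^\alpha r_l\|_*\lessapprox T^\beta\qquad\text{for all }\alpha\text{ and all }l\le j.$$

Inside the light cone put $S=\partial_\rho$ and $P=\rho^{-1}\partial_y$. Then $\Omega=\varepsilon\partial_y$ commutes with $S$, $P$ and $\rho$, and
$$\partial_t=\cosh y\,S-\sinh y\,P,\qquad \partial_x=-\sinh y\,S+\cosh y\,P,\qquad L=S^2+\rho^{-1}S-P^2+1.$$
Lemma 3 gives $|\partial^\alpha U_l|\lessapprox t^{-1/2}\langle(y-y_0)/\varepsilon\rangle^{-n}$, so $\|\partial^\alpha U_l\|_*\lessapprox\varepsilon^{-1}$. Hence $H(j,\beta)$ implies
$$\|\partial^\alpha u_l\|_*\lessapprox\varepsilon^{-1}T^\beta\qquad(l\le j). \tag{19}$$

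The statement $H(N,\beta_0)$ holds. For $t\le t_1$ it follows from Lemmas 4, 5 and 8. For $t\ge t_1$ it follows from (18) and $\varepsilon^{-1}\le T^{1/\delta}$.

**Proposition 10.** *For $3\le j\le N$, the statement $H(j,\beta)$ implies $H(j-3,\max(\beta-\frac14,0))$.*

The proof occupies the rest of this section. Let $\theta>0$ be a sufficiently small parameter, which remains at our disposal. Write $f\preceq g$ if $f\le C_\theta T^{C\theta}g$ with $C$ independent of $\theta$. We use the overlapping inner and outer regions
$$\mathcal D=\{|x|<t,\ \cosh y\le6\omega T^\theta\},\qquad \mathcal X=\{|x|\ge t\}\cup\{|x|<t,\ \cosh y\ge3\omega T^\theta\}.$$
On $\mathcal X$ we have $U=0$.

In a product of factors $\partial^\alpha u_l$ containing at most $N$ boosts in total, all factors but one have $l\le N/2$. We estimate the factor with the most boosts by (19), and the others in $L^\infty$ by (18).

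### Step 1: the outer region

We claim that
$$\|1_{\mathcal X}\partial^\alpha u_l\|_*\lesssim T^{\beta-2/5}\qquad(l\le j-1). \tag{20}$$
Let $f=\partial^\alpha u_l$ and $v=x/t$. The identity $f_{xx}-v^2f_{tt}=(\varepsilon t)^{-1}(\Omega f_x-v\Omega f_t)$ gives
$$f+(1-v^2)f_{tt}=g\quad(|v|\le1),\qquad f-(1-v^{-2})f_{xx}=g\quad(|v|\ge1),$$
where $|g|\lesssim|Lf|+(\varepsilon t)^{-1}|\Omega\partial f|$. By (18) and (19), $\|g\|_*\lessapprox T^{\beta-1/2+\eta}$.

On $|v|\ge1$ the coefficient $1-v^{-2}$ is nonnegative and vanishes on the boundary. The maximum principle gives $\sup|f|\le\sup|g|$ there. Multiplying by $f$ and integrating gives $\|f\|_{L^2}\le\|g\|_{L^2}+2t^{-1}\|f_x\|_{L^2}$ on the same set. This proves (20) outside the cone.

On the rest of $\mathcal X$ we have $1-v^2\le T^{-2\theta}$ and $u=r$. Iterating the first identity $m$ times bounds the norm of $f$ there by $\lessapprox T^{\beta-2m\theta}+T^{\beta-1/2+\eta}$. Taking $m$ large proves (20).

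### Step 2: the amplitude equation

Let $\mathcal O_p$ denote any finite sum of terms
$$c(y)\rho^{-m}\prod_{h=1}^dP^{j_h}S^{k_h}u,\qquad d\ge1,\qquad 2m+d+\sum_hj_h\ge p,$$
where $c$ is a polynomial in $\sinh y$ and $\cosh y$. Then $S\mathcal O_p\subset\mathcal O_p$ and $P\mathcal O_p\subset\mathcal O_{p+1}$. On $\mathcal D$, for $1\le p\le4$,
$$\begin{aligned}\|1_{\mathcal D}\Omega^l\mathcal O_p\|_*&\preceq t^{1-p/2}T^{\beta-1/2+3\eta}&&(l\le j-p+1),\\ |\Omega^l\mathcal O_p|&\preceq t^{-p/2}T^{p\eta}&&(l\le N/2-p+1).\end{aligned} \tag{21}$$
To see this, write up to $p-1$ of the operators $P$ as $(\varepsilon\rho)^{-1}\Omega$, and note that $(\varepsilon\rho)^{-1}\preceq t^{-1/2}$. Express the remaining $P$ and $S$ through $\partial_t$ and $\partial_x$, with coefficients $\preceq1$. Then use (18), (19) and $\varepsilon^{-1}t^{-1/2}=T^{-1/2}$.

Put $z=(u+iSu)/2$, $\mathsf s=\sinh y$ and $\mathsf c=\cosh y$. From (1),
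$$(u^2)_{xx}=\mathsf s^2S^2(u^2)-2\mathsf{sc}\,PS(u^2)+\mathcal O_4,\qquad S^2u=-u-4\mathsf s^2(z^2+\bar z^2)+\mathcal O_3.$$
It follows that
$$\begin{aligned}(S+i)z={}&-2i\mathsf s^2(z^2+\bar z^2)-\frac{z-\bar z}{2\rho}+\frac i2P^2(z+\bar z)\\&-2\mathsf{sc}\,P(z^2-\bar z^2)-4i\mathsf s^4(z+\bar z)(z^2+\bar z^2)+\mathcal O_4.\end{aligned}$$
Passing to $z-2\mathsf s^2z^2+\frac23\mathsf s^2\bar z^2$ removes the first term on the right. It changes the coefficient of $z^2\bar z$ to $(\frac83-4)i\mathsf s^4$.

Now let $\mathfrak m$ be a monomial of order three with $e$ more factors $z$ than $\bar z$. Then $(S+i)\mathfrak m=i(1-e)\mathfrak m+\mathcal O_4$, so $\mathfrak m$ can be removed unless $e=1$. We obtain $\zeta=z+\mathcal O_2$ with
$$(S+i)\zeta=-\frac\zeta{2\rho}+\frac i2P^2\zeta-i\gamma|\zeta|^2\zeta+\mathcal O_4,\qquad \gamma(y)=\tfrac43\sinh^4y.$$
Thus $a=\rho^{1/2}e^{i\rho}\zeta$ satisfies
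$$iSa=Wa+F,\qquad W=\gamma|a|^2/\rho,\qquad F=-\tfrac12P^2a+\rho^{1/2}e^{i\rho}\mathcal O_4. \tag{22}$$

Let $\tilde a=\omega^{-1/2}V(\varepsilon^2\omega\rho,(y-y_0)/(\varepsilon\omega^2))$ and $a^0=\chi\tilde a$. By (5),
$$iSa^0=W^0a^0+F^0,\qquad W^0=\gamma_0|\tilde a|^2/\rho,\qquad F^0=-\tfrac12\chi P^2\tilde a. \tag{23}$$
Both $W$ and $W^0$ are real, and $\gamma(y_0)=\gamma_0$. By Lemma 3, for all $l$,
$$|\Omega^la^0|+tT|\Omega^lF^0|\lessapprox\langle(y-y_0)/\varepsilon\rangle^{-n}. \tag{24}$$

### Step 3: the remainders

On time slices of $\mathcal D$ define
$$\|G\|_\sharp=\varepsilon^{-3/2}\big(\|G\|_{L^2(dy)}+\varepsilon\|G\|_{L^\infty}\big).$$
Each of $\|G\|_\sharp$ and $\|1_{\mathcal D}\rho^{-1/2}G\|_*$ is $\preceq$ the other. Put $d=a-a^0$ and $q=|a|^2-|a^0|^2$. Then
$$r=(\rho^{-1/2}e^{-i\rho}d+\text{c.c.})+\mathcal O_2. \tag{25}$$
Conversely, $\rho^{-1/2}e^{-i\rho}d$ equals $(r+iSr)/2+\mathcal O_2$, up to the terms in which $S$ falls on $\rho^{-1/2}a^0$ or its conjugate. Those terms and their boosts are $\lessapprox\varepsilon^{-1}t^{-1}\le1$ in $\|\cdot\|_*$. Hence $\|\Omega^ld\|_\sharp\preceq T^\beta$ for $l\le j-1$. In particular, $\|\Omega^ld\|_\sharp+\|\Omega^lq\|_\sharp\lesssim1$ at $t=t_0$.

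By (21),
$$|\Omega^la|\preceq T^\eta\quad(l\le N/2),\qquad t|\Omega^lF|\preceq T^{-1/2+4\eta}\quad(l\le N/2-3). \tag{26}$$
For $l\le j-3$ we claim
$$t\|\Omega^l(F-F^0)\|_\sharp+t\|S\Omega^lq\|_\sharp+\|1_{\mathcal X}\Omega^ld\|_\sharp+\|1_{\mathcal X}\Omega^lq\|_\sharp\preceq T^{\beta-3/8}. \tag{27}$$

For the first term, write
$$F-F^0=-\tfrac12(\varepsilon\rho)^{-2}\Omega^2d-\tfrac12[P^2,\chi]\tilde a+\rho^{1/2}e^{i\rho}\mathcal O_4.$$
We have $t(\varepsilon\rho)^{-2}\preceq T^{-1}$. The commutator is supported away from $y_0$, so it and its boosts are $\lessapprox\varepsilon^nt^{-2}$. By (21), the first term in (27) is $\preceq T^{\beta-1/2+3\eta}$.

For the second term, use $Sq=2\operatorname{Im}(\bar aF-\bar a^0F^0)$. Each Leibniz term can be written in either of the forms
$$\Omega^m\bar a\,\Omega^{l-m}(F-F^0)+\Omega^m\bar d\,\Omega^{l-m}F^0=\Omega^m\bar a^0\,\Omega^{l-m}(F-F^0)+\Omega^m\bar d\,\Omega^{l-m}F.$$
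Use the left form if $m\le N/2$. Otherwise $l-m\le N/2-3$, and we use the right form. By (24) and (26), the second term in (27) is $\preceq T^{\beta-1/2+4\eta}$.

On $\mathcal X\cap\mathcal D$ we have $d=a$ and $q=|a|^2$. So the last two terms are $\preceq T^{\beta-2/5+\eta}$ by (20), (21) and (26). This proves (27).

### Step 4: integration along rays

For any function $G$ on $\mathcal D$,
$$\|G(t)\|_\sharp\lesssim\|G(t_0)\|_\sharp+\|1_{\mathcal X}G(t)\|_\sharp+\int_{t_0}^t\Big(\|1_{\mathcal X}G\|_\sharp+t'\big\|S|G|\big\|_\sharp\Big)\frac{dt'}{t'}. \tag{28}$$
Indeed, multiply $|G|$ by a smooth function of $T^{-\theta}\cosh y$ that equals $1$ off $\mathcal X$ and $0$ off $\mathcal D$. Along a ray $y=\text{const}$, this cutoff has time derivative $O(1_{\mathcal X}/t)$, and $d\rho\le dt$. Integrate and apply Minkowski's inequality.

Let $\beta'=\max(\beta-\frac13,0)$. By (27) and (28),
$$\|\Omega^lq\|_\sharp\lesssim T^{\beta'}\qquad(l\le j-3). \tag{29}$$
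Next,
$$iSd=Wd+(W-W^0)a^0+F-F^0,$$
$$(W-W^0)a^0=\rho^{-1}\big[\gamma q+(\gamma\chi^2-\gamma_0)|\tilde a|^2\big]a^0. \tag{30}$$
Since $\gamma\chi^2-\gamma_0$ vanishes at $y_0$, Lemma 3 and (29) give $t\|\Omega^l((W-W^0)a^0)\|_\sharp\lessapprox T^{\beta'}$. Because $W$ is real,
$$\big|S|\Omega^ld|\big|\lesssim\sum_{m<l}|\Omega^{l-m}W||\Omega^md|+|\Omega^l((W-W^0)a^0)|+|\Omega^l(F-F^0)|. \tag{31}$$

*Case $\beta\le1/3$.* Here $\beta'=0$. From $W=\gamma(|a^0|^2+q)/\rho$ and (29) we get $t|\Omega^lW|\preceq1$ for all $l\le j-3$. Induction on $l$ in (28) and (31) gives $\|\Omega^ld\|_\sharp\preceq1$.

*Case $\beta>1/3$.* We show by induction that $\|\Omega^ld\|_\sharp\preceq T^{\beta'+2l\eta}$. If $l-m\le N/2$, then $t|\Omega^{l-m}W|\preceq T^{2\eta}$ by (26), which suffices. The part of $W$ containing $|a^0|^2$ satisfies this bound for all $l-m$. In the remaining terms $m<N/2$, so $|\Omega^md|\preceq T^\eta$, and we estimate $q$ by (29). This closes the induction. Moreover,
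$$\beta'+2N\eta=\beta-\tfrac13+\tfrac1{50}<\beta-\tfrac14.$$

In both cases, (20), (21) and (25) give $\|r_l\|_*\preceq T^{\max(\beta-1/4,0)}$ for $l\le j-3$. Since $\theta$ is arbitrarily small, $\preceq$ may be replaced by $\lessapprox$. Interpolation with $H(N,\beta_0)$ gives the same bound for all $\partial^\alpha r_l$. This proves Proposition 10. ∎

## 6. Proof of Theorem 1

**Improving (B2).** Applying Proposition 10 exactly $\lceil4\beta_0\rceil$ times gives $H(N/2,0)$. Hence $\|u_j\|_{L^\infty}\le C\tau^{-1/2}T^{\eta/2}$ for $j\le N/2$. For $t\ge t_1$ we have $T^{\eta/2}\ge\varepsilon^{-\delta\eta/2}$. So (B2) is strictly improved when $\varepsilon$ is small.

**Bounds without loss.** We repeat Step 4 with $\beta=0$, $l=0$ and a weight $h=\cosh^ny$. The weight is constant on rays and $h\preceq1$. Choose $\theta$ small in terms of $n$. Then all four terms of (27), with the weight inserted, are $\lesssim T^{-1/3}$. We apply (28) three times.

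- Taking $G=hq$ gives $\|hq\|_\sharp\lesssim1$.
- We have $|S|a||\le|F^0|+|F-F^0|$, and $t\|hF^0\|_\sharp\lessapprox\varepsilon^{-1}T^{-1}$ by (24). Taking $G=ha$ gives $\|ha\|_\sharp\lesssim\varepsilon^{-1}$.
- By (30), the bound for $q$ and $|V|\lesssim\langle Y\rangle^{-n}$, we have $t\|h(W-W^0)a^0\|_\sharp\lesssim1$. Taking $G=hd$ gives $\|hd\|_\sharp\lesssim\log(2+T)$.

Since $Sz=-iz+\mathcal O_2$ and $Pz\in\mathcal O_2$, on $\mathcal D$ we have
$$\partial_t^l\partial_x^mu=\big((-i\cosh y)^l(i\sinh y)^m\rho^{-1/2}e^{-i\rho}a+\text{c.c.}\big)+\mathcal O_2. \tag{32}$$
The same formula holds for $U$ with $a^0$ in place of $a$, and with a remainder that is $\lessapprox T^{-1}$ in $\|\cdot\|_*$. Together with (20) and (21), this gives
$$\|u\|_n\lesssim\varepsilon^{1/2},\qquad \|u-U\|_n\lesssim\varepsilon^{3/2}\log(2+T). \tag{33}$$
Also $|a|\le|a^0|+|q|^{1/2}$ and $\|hq\|_{L^\infty}\lesssim\varepsilon^{1/2}$. So (32), (20) and (21) give
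$$|u|_n\le(M_n+C_n\varepsilon^{1/4})\tau^{-1/2}. \tag{34}$$
Here $M_n$ depends only on $n$, $k$, $\chi$ and $\sup|V|$. In particular it does not depend on $M$.

**Global existence, (a) and (d).** The remaining condition on $M$ is $M\ge4M_{12}$. Then (34) and Lemma 8 strictly improve (B1) for small $\varepsilon$. By continuity and the local theory, $u$ is global and all the estimates above hold for all times. Now (33), (34) and Lemmas 4 and 8 prove (a) and (d).

**Part (b).** For $T\le1$ use Lemmas 4 and 8. For $1\le T\le1/\varepsilon$ use (d) and Lemma 5. For $T\ge1/\varepsilon$ use (a) and the bound $\|\varepsilon\Psi\|_{H^s}\lesssim\varepsilon^{1/2}$, which follows from (6).

**Part (c).** For $T\le1$ the claim follows from (b), since $\Phi(\sigma)\lesssim\sigma$. For $1\le T\le\sigma_0/\varepsilon$, put
$$G_0=(e^{ik\omega^4\sigma Y^3/2}-1)V\in\mathcal G.$$
By (d) and (7), the quantity $\varepsilon^{-1/2}\|u-\varepsilon\Psi\|_{L^2}$ differs by $\lessapprox\varepsilon$ from
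$$\Big(2\int|G_0|^2\,dY+2\operatorname{Re}\int e^{2i\Theta}G_0^2\,dY\Big)^{1/2}.$$

We have $\partial_Y\Theta=\varepsilon t(k+\omega^3\varepsilon Y)$. Split the second integral with a smooth cutoff to $|\varepsilon Y|\le k/(2\omega^3)$. Integrate by parts twice in the inner piece, and use the decay of $G_0$ in the outer piece. This shows that the second integral is $\lessapprox\varepsilon^2$, so dropping it changes the square root by $\lessapprox\varepsilon$.

Finally, by Lemma 3, replacing $|V|$ by $|V_\infty|$ changes $\|G_0\|_{L^2}$ by $\lessapprox\sigma/T=\varepsilon$. What remains is $\Phi(\sigma)$. ∎

## 7. Proof of Theorem 2

Let $A^\varepsilon$ solve (2) with the data $A_0$ truncated to frequencies at most $1/\varepsilon$. Conservation of mass and energy bounds $A$ and $A^\varepsilon$ in $L^\infty$. Moser's and Gronwall's inequalities then give, on $[0,T_0]$ and for $m\ge0$,
$$\|A\|_{H^s}\lesssim1,\qquad \|A^\varepsilon\|_{H^m}\lesssim\varepsilon^{-(m-s)_+},\qquad \|A-A^\varepsilon\|_{L^2}\lesssim\varepsilon^s.$$
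Consequently $\|\varepsilon(A-A^\varepsilon)E\|_{H^s_x}\lesssim\varepsilon^{s+1/2}$, and it suffices to approximate the packet built from $A^\varepsilon$.

Build $\tilde u$ from $A^\varepsilon$. Every derivative of $\tilde u$ or $\mathrm{Res}$ is a sum of terms $\varepsilon^{d+l}E^m\Pi$. Here $\Pi$ is a product of $d\ge1$ factors $A^\varepsilon$ or $\overline{A^\varepsilon}$, carrying $l$ derivatives $\partial_X$ in total. For $\mathrm{Res}$ we have $d+l\ge4$. Since $s\ge3$, such a term is
$$O(\varepsilon^{d+\min(l,3)-1/2})\ \text{ in }L^2_x,\qquad O(\varepsilon^{d+\min(l,2)})\ \text{ in }L^\infty.$$
Thus Lemma 4 holds with $j=0$ on $0\le T\le T_0$.

Let $u$ have the same Cauchy data as $\tilde u$. The case $j=0$ of Lemma 8 uses only these bounds and §3, neither of which needs spatial weights. It gives existence on $[0,T_0\varepsilon^{-2}]$ and $\|u-\tilde u\|_n\lesssim\varepsilon^{3/2}$ for all $n$. The constants depend only on $n,s,k,C_1,T_0$, and the theorem follows. ∎

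## References

1. D. Bambusi, A. Belloni, F. Giuliani, *Non relativistic limit of the nonlinear Klein–Gordon equation: uniform in time approximation of KAM solutions*, arXiv:2501.17691.
2. D. Christodoulou, *The Formation of Shocks in 3-Dimensional Fluids*, EMS, 2007.
3. P. Cummings, C. E. Wayne, *Modified energy functionals and the NLS approximation*, arXiv:1606.00028.
4. P. Deift, X. Zhou, *Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space*, Comm. Pure Appl. Math. 56 (2003); numbering as in arXiv:math/0206222.
5. P. Deift, X. Zhou, *Perturbation theory for infinite-dimensional integrable systems on the line. A case study*, Acta Math. 188 (2002).
6. J.-M. Delort, *Existence globale et comportement asymptotique pour l'équation de Klein–Gordon quasi linéaire à données petites en dimension 1*, Ann. Sci. École Norm. Sup. 34 (2001); erratum, 39 (2006).
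7. W.-P. Düll, *Justification of the Nonlinear Schrödinger approximation for a quasilinear Klein–Gordon equation*, Comm. Math. Phys. 355 (2017); arXiv:1602.08016.
8. W.-P. Düll, *Validity of the Nonlinear Schrödinger approximation for the two-dimensional water wave problem with and without surface tension in the arc length formulation*, arXiv:1907.03014.
9. W.-P. Düll, M. Heß, *Existence of long time solutions and validity of the Nonlinear Schrödinger approximation for a quasilinear dispersive equation*, arXiv:1605.08704.
10. R. Feola, F. Giuliani, *Long time NLS approximation for the quasilinear Klein–Gordon equation on large domains under periodic boundary conditions*, arXiv:2206.11836.
11. M. Heß, *Validity of the nonlinear Schrödinger approximation for quasilinear dispersive systems with more than one derivative*, arXiv:2005.02051.
12. S. Hofbauer, G. Schneider, *A linear Schrödinger approximation for the KdV equation via IST beyond the natural NLS time scale*, CRC 1173 Preprint 2025/39.
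13. S. Hong, Y. Hong, *On the NLS approximation for the nonlinear Klein–Gordon equation*, arXiv:2208.11240.
14. H. Huang, M. Ifrim, D. Tataru, *Enhanced lifespan bounds for 1D quasilinear Klein–Gordon flows*, arXiv:2602.08055.
15. J. K. Hunter, M. Ifrim, D. Tataru, T. K. Wong, *Long time solutions for a Burgers–Hilbert equation via a modified energy method*, Proc. Amer. Math. Soc. 143 (2015).
16. M. Ifrim, D. Tataru, *The NLS approximation for two dimensional deep gravity waves*, arXiv:1809.05060.
17. S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985).
18. Z. Lei, Y. Wu, *Non-relativistic limit for the cubic nonlinear Klein–Gordon equations*, arXiv:2309.10235.
19. H. Lindblad, A. Soffer, *A remark on asymptotic completeness for the critical nonlinear Klein–Gordon equation*, Lett. Math. Phys. 73 (2005).
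20. J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).
21. A. Stingo, *Global existence and asymptotics for quasi-linear one-dimensional Klein–Gordon equations with mildly decaying Cauchy data*, arXiv:1507.02035.
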